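\documentclass[11pt]{amsart}
\usepackage{fullpage,cite,hyperref,enumitem}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Of}{\Omega_\flat}
\newcommand{\Oa}{\mathbf{\Omega}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title{Quantitative homotopy and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov suggested that two homotopic $L$-Lipschitz maps to a compact simply connected manifold $Y$ might always be homotopic through $O(L)$-Lipschitz maps. Up to a factor of $L^{o(1)}$, we determine when this is true for every $Y$ with a two-stage minimal model, and so for every compact simply connected homogeneous space. It is true if and only if $Y$ is formal. For every non-formal $Y$ in this class, some homotopic $L$-Lipschitz maps can be joined only through maps of Lipschitz constant at least $L^{1+\delta}$, with $\delta>0$ fixed.

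The upper bound holds for families with any number of parameters, and is linear when $Y$ is a symmetric space. The factor $L^{o(1)}$ cannot be dropped in general, since the linear bound fails for the flag manifold $SU(3)/T^2$. These results answer a question of Block, Manin and Weinberger.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic topology can often tell us that two maps are homotopic while saying very little about the maps that lie between them. One measure of these is the \emph{thickness} of a homotopy $H:X\times[0,1]\to Y$, the supremum of the Lipschitz constants of the maps $H_t$. The following conjecture goes back to Gromov \cite{GrQHT}; see \cite[Conjecture 1]{CMW}.

\begin{conj}\label{conj}
Let $Y$ be a finite simply connected complex. There is an exponent $p$, determined by the rational homotopy type of $Y$, such that for every finite complex $X$, any two homotopic $L$-Lipschitz maps $X\to Y$ are joined by a homotopy of thickness $O(L^p)$. Possibly $p=1$ always suffices.
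\end{conj}

The linear bound was proved in \cite{CDMW} for rational H-spaces, following work of Ferry and Weinberger \cite{FW}. Chambers, Manin and Weinberger \cite{CMW} then took up the next class of targets.

\begin{defn}
A finite simply connected complex is \emph{two-stage} if its Sullivan minimal model can be written as $\Lambda(V_0\oplus V_1)$ with $dV_0=0$ and $dV_1\subset\Lambda V_0$.
\end{defn}

Every compact simply connected homogeneous space is two-stage \cite[\S15(f)]{FHT}. For two-stage targets, \cite{CMW} constructs \emph{nullhomotopies} of linear thickness, and conjectures that all homotopies can be given linear thickness. The theory of nullhomotopies has since advanced considerably \cite{Manin,BM,BGM}. Two classes of spaces have turned out to matter there. A space is \emph{formal} if its minimal model is quasi-isomorphic to its cohomology algebra. It is \emph{scalable} if, more strongly, its real cohomology is represented by a subalgebra of its flat differential forms. Symmetric spaces are scalable, and quotients $G/H$ of equal rank are formal. Many homogeneous spaces are not formal, such as $SU(6)/(SU(3)\times SU(3))$; see \cite{GHV,Amann}.

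Much less is known about homotopies between essential maps. Manin \cite{Manin} gave a polynomial bound whose exponent depends on $X$. Block, Manin and Weinberger \cite{BMW} found the first failure of linear thickness, with target $S^3\vee S^3$. They also proved the linear bound for scalable two-stage targets. Their counterexample needs three stages of the minimal model, and they asked \cite[\S1.3]{BMW} whether the linear bound holds for all two-stage targets, both for paths and for higher-dimensional families of maps.

The answer is no, and the obstruction at the level of exponents is exactly non-formality.

\begin{thm}\label{main}
Let $Y$ be a two-stage complex.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $Y$ is formal, then for every finite complex $X$ and every $\epsi>0$, homotopic $L$-Lipschitz maps $X\to Y$ are joined by a homotopy of thickness $O(L^{1+\epsi})$.
\item If $Y$ is not formal, then there are a finite complex $X$ and a $\delta>0$ with the following property. For every large $L$, there are two homotopic $L$-Lipschitz maps $X\to Y$ such that every homotopy between them has thickness at least $L^{1+\delta}$.
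\end{enumerate}
\end{thm}

The complex in (b) is simply connected. It is a retract of the double of its regular neighborhood in Euclidean space, so the domain may also be taken to be a closed manifold.

Part (a) is the case $(B,B')=([0,1],\{0,1\})$ of a theorem about families. For $F:X\times B\to Y$ we write $F_b$ for the slice over $b\in B$. Throughout the paper $L\geq1$.

\begin{thm}\label{families}
Let $Y$ be two-stage, let $X$ and $B$ be finite connected complexes, and let $B'\subset B$ be a nonempty subcomplex. Suppose that the slices of $F:X\times B\to Y$ over $B'$ are $L$-Lipschitz. Then $F$ is homotopic rel $X\times B'$ to a map all of whose slices have Lipschitz constant at most
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $CL^{4/3}$, in general;
\item $C_\epsi L^{1+\epsi}$ for any given $\epsi>0$, if $Y$ is formal;
\item $CL$, if $Y$ is scalable.
\end{enumerate}
The constants depend only on $X$, $Y$, $\dim B$ and $\epsi$.
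\end{thm}

Thus Conjecture \ref{conj} holds with $p=4/3$ for every compact simply connected homogeneous space, and it holds with every $p>1$ precisely for the formal ones. In the language of \cite{BMW}, part (c) says that in each degree, the finite bars in the persistent homology of the mapping space have bounded length on the logarithmic scale. This was proved there in degree $0$ and left open in higher degrees.

\subsection{The role of formality}
The lower bound is easiest to see when $Y$ is the $S^3$-bundle over $S^2\times S^2$ with Euler number $1$. Its minimal model has generators $x_1,x_2$ of degree $2$, and three generators of degree $3$ which kill $x_1^2$, $x_1x_2$ and $x_2^2$. The groups $\pi_j(Y)$ are finite for $j\geq4$.

Let $f:X\to Y$ be $L$-Lipschitz, and put $\omega_i=L^{-2}f^*x_i$. These forms are bounded, and each product $\omega_i\wedge\omega_j$ has a primitive of size $O(1/L)$. Up to a small error, then, they satisfy the relations of $H^*(S^2\vee S^2)$. Consequently $f$ induces an approximate homomorphism from $\pi_*(X)$ to the real homotopy Lie algebra of $Z=S^2\vee S^2$, which is infinite-dimensional. This homomorphism is not a homotopy invariant of $f$. But along a homotopy of thickness close to $L$ it varies continuously, and it continues to respect Whitehead products.

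We use this freedom and this constraint together. Attach to $Z$ two $4$-spheres $s$ and $s'$, and then $8$-cells imposing the relations
\[
[s,\,b-s']=[a-s,\,s']=0,
\]
where $a,b\in\pi_4(Z)$ and $[a,b]$ has infinite order. If $s=\theta a$ and $s'=\theta'b$, these relations say that $\theta=\theta'$ and $\theta^2=\theta$. The solutions $\theta=0$ and $\theta=1$ give two retractions onto $Z$. Up to torsion they become homotopic after composing with any map $Z\to Y$. If that map has degree about $L^2$ on both spheres, however, a thin homotopy would carry $\theta$ from $0$ to $1$ through approximate idempotents, which is impossible. In the actual proof $\theta$ is a matrix. Every two-stage $Y$ has a companion $Z$ of this kind, and $Z$ has infinite-dimensional rational homotopy exactly when $Y$ is not formal.

The idea of passing to limits of rescaled forms is due to Berdnikov and Manin \cite{BM}. We replace their weak limits by a quotient algebra, which keeps track of both the time parameter and powers of $L$.

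For the upper bound, the gauge freedom of a two-stage model is affine, so algebraic homotopies can be patched with a partition of unity. The resulting forms are too large by a factor of $L$ for Manin's shadowing principle \cite{Manin} to give a linear estimate. For formal targets we absorb this factor with a weighted shadowing principle. It is modeled on one proved for scalable spaces in \cite{BM}, and its geometric input is the work of Berdnikov, Guth and Manin \cite{BGM}.

\subsection{Optimality}
The $\epsi$ in Theorem \ref{main}(a) is necessary.

\begin{thm}\label{flag}
Let $Y=SU(3)/T^2$. There is a finite complex $X$ for which homotopic $L$-Lipschitz maps $X\to Y$ are not always joined by homotopies of thickness $O(L)$.
\end{thm}

So three kinds of behavior occur among homogeneous spaces. Thickness is linear for Grassmannians, superlinear but $L^{1+o(1)}$ for $SU(3)/T^2$, and larger by a power of $L$ for $SU(6)/(SU(3)\times SU(3))$.

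Several questions are left open. We do not determine the best exponent for any non-formal target. We do not know whether scalability is necessary for an exactly linear bound. Finally, our criterion is proved only for two-stage targets, and we do not know whether Theorem \ref{main}(b) holds for every non-formal space with finite-dimensional rational homotopy.

\subsection{Outline of the paper}
Section 2 collects background. Section 3 proves the algebraic version of Theorem \ref{families}, and section 4 converts it into the geometric one. In section 5 we define the large-scale invariants, and in section 6 we use them to finish the proof of Theorem \ref{main}. Section 7 treats the flag manifold.

\section{Preliminaries}

Simplicial complexes are finite and carry the standard metric on each simplex. We may assume that the domain $X$ is connected. Homotopy equivalences of finite complexes, and the homotopies which witness them, can be chosen Lipschitz. Our statements therefore depend only on homotopy types, and we take $Y$ to be a compact Riemannian manifold, possibly with boundary.

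\subsection{Flat forms}
We write $\Of(X)$ for Whitney's flat forms on $X$; see \cite{Whitney} and \cite[\S2]{BM}. These are compatible systems of bounded forms with bounded differential on the simplices of $X$. They form a differential graded algebra (DGA) which is complete in the norm $\nm{\omega}_\flat=\nm{\omega}_\infty+\nm{d\omega}_\infty$ and contains the PL forms. Flat forms pull back along Lipschitz maps, and they compute real cohomology, both absolute and relative.

\begin{lem}\label{prim}
For every simplicial pair $(X,A)$ there is a continuous map $I$, not necessarily linear, from the exact forms of $\Of(X,A)$ to $\Of(X,A)$, such that $dI\omega=\omega$ and $\nm{I\omega}_\infty\leq C(X,A)\nm{\omega}_\infty$.
\end{lem}
\begin{proof}
By the coisoperimetric inequality \cite[Lemma 2.4]{BM}, $d$ has closed range. The Bartle--Graves theorem \cite{BG} says that a surjection of Banach spaces has a continuous right inverse obeying a linear bound.
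\end{proof}

Call $F:X\times B\to Y$ \emph{regular} if it is Lipschitz and $b\mapsto F_b^*\omega$ is continuous in the flat norm for every smooth form $\omega$ on $Y$.

\begin{lem}\label{regular}
Suppose the slices of $F:X\times B\to Y$ over a subcomplex $B'$ are $L$-Lipschitz. Then $F$ is homotopic to a regular map, through maps whose slices over $B'$ are $C(Y)L$-Lipschitz. The homotopy is constant over the vertices of $B'$.
\end{lem}
\begin{proof}
Embed $Y$ neatly in a Euclidean half-space, and let $\varpi$ be the projection of a tubular neighborhood. Subdivide $B$ finely, with barycentric coordinates $\chi_v$. For each vertex $v$ let $G_v$ be a Lipschitz map close to $F_v$, with $G_v=F_v$ if $v\in B'$. Then $b\mapsto\varpi\bigl(\sum_v\chi_v(b)G_v\bigr)$ is regular. It is joined to $F$ by the projection of the straight-line homotopy.
\end{proof}

\subsection{Two-stage spaces}
We follow \cite{FHT} for rational homotopy theory, and write $m:\M\to\Omega^*(Y)$ for the minimal model of $Y$. We need two structure theorems about a finite simply connected complex $Z$.
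\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{FH} If $Z$ is formal and $\pi_*(Z)\otimes\QQ$ is finite-dimensional, then $H^*(Z;\QQ)$ is a complete intersection \cite{FH}. That is, if $\Lambda(x)/(P_1,\dots,P_r)$ is a minimal presentation of it, then the Koszul complex $(\Lambda(x,y),\ dy_j=P_j)$ maps to it quasi-isomorphically.
\item\label{rad} Every abelian ideal in the rational homotopy Lie algebra of $Z$ is finite-dimensional \cite{FHJLT}.
\end{enumerate}

\begin{lem}\label{model}
Let $Y$ be two-stage.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $\M$ has finitely many generators $x_i$, $y_j$, with $dx_i=0$ and $dy_j=P_j(x)$, where the $P_j$ minimally generate an ideal of $\Lambda(x)$. In particular $\pi_k(Y)$ is finite for large $k$.
\item $R=\Lambda(x)/(P)$ is a subalgebra of $H^*(Y;\QQ)$. There are a finite simply connected formal complex $Z$ with $H^*(Z;\QQ)=R$ and a map $\kappa:Z\to Y$ such that $\kappa^*$ is the identity on $R$.
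\item If $Y$ is formal, then $R=H^*(Y;\QQ)$. If it is not, then $\pi_*(Z)\otimes\QQ$ is infinite-dimensional.
\end{enumerate}
\end{lem}
\begin{proof}
Closed generators of a minimal model are independent in cohomology, so $V_0$ is finite-dimensional. Choose finitely many $y_j\in V_1$ whose differentials minimally generate the ideal $(dV_1)\subset\Lambda V_0$, and extend them to a basis of $V_1$. Each remaining basis element becomes closed after subtracting a $\Lambda V_0$-linear combination of the $y_j$. There are therefore finitely many of them, and we add the resulting cocycles to the list of $x_i$. This proves (a).

The differential lowers the number of $y$'s in a monomial by one, and $R$ is the part of the cohomology with no $y$'s. Setting $y=0$ gives a homomorphism $\M\to(R,0)$. This is realized by a map $Z_\QQ\to Y_\QQ$ of rational spaces, with $Z_\QQ$ formal. Let $Z'$ be the universal cover of the homotopy pullback of $Y\to Y_\QQ$ along this map. Then $Z'\to Z_\QQ$ is a rational equivalence. By \cite[Theorem 9.11]{FHT}, $Z'$ receives a rational equivalence from a complex $Z$ with $\dim R$ cells. This proves (b).

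If $\pi_*(Z)\otimes\QQ$ is finite-dimensional, then $\M\to R$ is a quasi-isomorphism by \ref{FH}, so $Y$ is formal and $R=H^*(Y;\QQ)$. Conversely, suppose $Y$ is formal. Since $R$ is a retract of $H^*(Y;\QQ)$, the space $Z_\QQ$ is a homotopy retract of $Y_\QQ$, and so $\pi_*(Z)\otimes\QQ$ is finite-dimensional. This proves (c).
\end{proof}

Let $V$ be the span of the generators. We give them the \emph{weights} $w(x_i)=\deg x_i$ and $w(y_j)=\deg y_j+1$. Then $\rho_t(v)=t^{w(v)}v$ defines an automorphism of $\M\otimes\RR$. The \emph{size} of a homomorphism $\ph:\M\to\Of(X)$, and of a class $a\in\pi_k(Y)\otimes\RR=\Hom(V^k,\RR)$, are
\[
|\ph|=\max_v\nm{\ph(v)}_\infty^{1/w(v)},\qquad |a|=\max_v|a(v)|^{1/w(v)},
\]
where $v$ runs over the generators. If $f$ is $L$-Lipschitz, then $|f^*m|=O(L)$.

\subsection{Lipschitz maps to formal spaces}
The following is \cite[Theorem B and \S3]{BGM} in the formal case, and \cite[Theorem A]{BM} in the scalable case.

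\begin{thm}\label{known}
Let $Z$ be a finite simply connected formal complex. There is a $c\geq0$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For each finite complex $X$, every nullhomotopic $L$-Lipschitz map $X\to Z$ has an $O(L(\log 2L)^c)$-Lipschitz nullhomotopy.
\item For each $q$ in an increasing sequence of integers with bounded successive ratios, there is an $O(q(\log 2q)^c)$-Lipschitz map $r_q:Z\to Z$ which multiplies each $H^n(Z;\QQ)$ by $q^n$.
\end{enumerate}
If $Z$ is scalable, one can take $c=0$.
\end{thm}

To handle the two cases at once, we work in one of two regimes.

\begin{defn}
Let $J$ be a set, each element $j$ of which has a \emph{scale} $L_j\geq1$. In the \emph{coarse regime}, a family of numbers $(c_j)$ is \emph{tame} if $c_j=O(L_j^\epsi)$ for every $\epsi>0$. In the \emph{fine regime} it is tame if it is bounded. In either regime it is \emph{moderate} if $(c_j/L_j)$ is tame.

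When $J=\mathbb N$ and $L_n\to\infty$, a sequence is \emph{negligible} in the coarse regime if it is $O(L_n^{-\delta})$ for some $\delta>0$, and in the fine regime if it tends to $0$.
\end{defn}

Tame sequences form a ring, and negligible ones form an ideal in it.

\section{Homotopies of two-stage models}

In this section $Y$ is any two-stage space. A homotopy between homomorphisms $\M\to\Of(K)$ is a homomorphism $\M\to\Of(K\times[0,1])$ which restricts to them at the ends.

Let $\ph:\M\to\Of(K)$ send $x_i\mapsto\omega_i$ and $y_j\mapsto\nu_j$. Let $\alpha_i$ and $\eta_j$ be any flat forms of degrees $\deg x_i-1$ and $\deg y_j-1$. Write $s$ for the coordinate on $[0,1]$ and $\int_0^s$ for integration along the fiber, so that $d\int_0^s\theta=\theta-\theta|_{s=0}$ for closed $\theta$. Then
\[
x_i\mapsto\omega_i+d(s\alpha_i),\qquad
y_j\mapsto\nu_j+{\textstyle\int_0^s}P_j\bigl(\omega+d(s\alpha)\bigr)+d(s\eta_j)
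\]
is a homotopy from $\ph$ to a homomorphism $\ph^{\alpha,\eta}$ of the form
\[
x_i\mapsto\omega_i+d\alpha_i,\qquad y_j\mapsto\nu_j+T_j(\omega,\alpha)+d\eta_j.
\]
This construction commutes with restriction, and the homotopy is constant on any subcomplex where $\alpha$ and $\eta$ vanish. Each term of $T_j$ comes from a monomial of $P_j$ by replacing each factor $x_i$ with $\omega_i$, $d\alpha_i$ or $\alpha_i$, using the last option exactly once. Hence:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item if $|\ph|=O(L)$ and $\nm{\alpha_i}_\flat=O(L^{\deg x_i})$, then $|\ph^{\alpha,0}|=O(L)$;
\item for closed $\alpha$, the form $T_j(\omega,\alpha)$ is closed and linear in $\alpha$, and
\[
P_j(\omega+ds\wedge\alpha)=P_j(\omega)+ds\wedge T_j(\omega,\alpha).
\]
\end{enumerate}

\begin{lem}\label{closed}
If $\ph_0,\ph_1:\M\to\Of(X)$ are homotopic and agree on the $x_i$, then $\ph_1=\ph_0^{\alpha,\eta}$ for some closed $\alpha$ and some $\eta$.
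\end{lem}
\begin{proof}
Let $\Phi$ be a homotopy and $\omega_i=\ph_0(x_i)$. The closed form $\Phi(x_i)-\omega_i$ vanishes on $X\times\{0,1\}$. It therefore equals $ds\wedge\alpha_i-d\zeta_i$, where $\alpha_i$ is a closed form on $X$ and $\zeta_i$ vanishes on $X\times\{0,1\}$. Replacing $\Phi$ by $\Phi^{\zeta,0}$, we may assume that $\Phi(x_i)=\omega_i+ds\wedge\alpha_i$. By (ii), the form $\Phi(y_j)-\ph_0(y_j)-sT_j(\omega,\alpha)$ is closed. It vanishes at $s=0$, so its restriction to $s=1$ is exact, say $d\eta_j$.
\end{proof}

The lemma gives no bound on $\alpha$. None will be needed, since the dependence on $\alpha$ is affine.

\begin{prop}\label{algebraic}
Let $F:X\times B\to Y$ be as in Theorem \ref{families}, and suppose it is regular. Then $F^*m$ is homotopic rel $X\times B'$ to a homomorphism $\ph$ whose slices satisfy $|\ph_b|\leq C(X,Y)L$ for every $b\in B$.
\end{prop}
\begin{proof}
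Write $\psi=F^*m$ and fix $b_0\in B'$. We correct the $x_i$ first and the $y_j$ second.

For $b\notin B'$, choose forms $\alpha^b_i$ on $X$ with $\psi_b(x_i)+d\alpha_i^b=\psi_{b_0}(x_i)$. This is possible because $B$ is connected. For $b\in B'$, put $\alpha^b=0$. By regularity, each $b$ has a neighborhood $U_b$ such that
\[
\nm{\psi_c(x_i)+d\alpha_i^b}_\infty<C_1L^{\deg x_i}\qquad\text{for all }c\in U_b,
\]
where $C_1$ depends only on $Y$. We take $U_b$ disjoint from $B'$ when $b\notin B'$. Choose a finite subcover and a subordinate Lipschitz partition of unity $\chi_b$. The forms $\alpha=\sum_b\chi_b\alpha^b$ on $X\times B$ vanish over $B'$. Put $\psi'=\psi^{\alpha,0}$. Its slices vary continuously, and $\nm{\psi'_c(x_i)}_\infty<C_1L^{\deg x_i}$ for all $c$, by convexity.

Now let $b\notin B'$, and put $\beta_i=I(\psi'_b(x_i)-\psi_{b_0}(x_i))$. By (i) and Lemma \ref{prim}, the homomorphism $\psi_{b_0}^{\beta,0}$ has size less than $C_2L$, where $C_2=C_2(X,Y)$. It is homotopic to $\psi'_b$ and agrees with it on the $x_i$. By Lemma \ref{closed}, there are closed forms $\gamma^b$ and forms $\eta^b$ such that
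\begin{equation}\label{local}
\bigl|(\psi'_c)^{\gamma^b,\eta^b}\bigr|<C_2L
\end{equation}
for $c=b$, and hence for all $c$ near $b$. For $b\in B'$, the same holds with $\gamma^b=0$ and $\eta^b=0$ if $C_2$ is large enough. Patch these choices as before to get $\gamma$ and $\eta$ on $X\times B$, and put $\ph=(\psi')^{\gamma,\eta}$. By (ii), each slice $\ph_c$ is, on generators, a convex combination of homomorphisms satisfying \eqref{local}.
\end{proof}

\section{From forms to maps}

The goal of this section is the following weighted shadowing principle.

\begin{thm}\label{shadow}
Let $Y$ be formal and two-stage. Let $(K,K')$ be an $n$-dimensional simplicial pair, and let $f:K\to Y$ be a Lipschitz map which is $L$-Lipschitz on each simplex of $K'$. Suppose $f^*m$ is homotopic rel $K'$ to a homomorphism $\ph$ with $|\ph|\leq L$. Then for every $\epsi>0$, $f$ is homotopic rel $K'$ to a map which is $C(n,Y,\epsi)L^{1+\epsi}$-Lipschitz on each simplex. If $Y$ is scalable, one can take $\epsi=0$.
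\end{thm}

Manin's principle \cite[Theorem 4.1]{Manin}, extended to flat forms in \cite{BM}, gives the conclusion with $\epsi=0$ for every finite simply connected $Y$. It needs the stronger hypothesis $\nm{\ph(v)}_\infty\leq L^{\deg v}$.

In proving Theorem \ref{shadow}, we use the fine regime if $Y$ is scalable and the coarse regime otherwise. Let $\mathcal S$ be the simplicial set of Lipschitz maps $\Delta^k\to Y$, and $\mathcal R$ that of homomorphisms $\M\to\Of(\Delta^k)$. Pulling back $m$ gives a map $\mathcal S\to\mathcal R$. Fix any set $J$ with scales. Let $\mathbf S\subset\mathcal S^J$ consist of the families of simplices with moderate Lipschitz constants, and $\mathbf R\subset\mathcal R^J$ of those with moderate sizes. All of these are Kan complexes, since a simplex has a Lipschitz retraction onto each horn.

\begin{lem}\label{piR}
$\mathcal R$ and $\mathbf R$ are connected, and $\pi_k(\mathcal R)=\pi_k(Y)\otimes\RR$. The map $\pi_k(\mathbf R)\to\pi_k(\mathcal R)^J$ is injective, and its image consists of the families of moderate size.
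\end{lem}
\begin{proof}
This is Sullivan's computation \cite[\S8]{Sullivan} with different coefficients. Let $\mathcal B_k$ be the DGA of families of flat forms on $\Delta^k$ with tame flat norm, so that $\mathcal O=\mathcal B_0$ is the ring of tame families of numbers. Composing the $j$th member of a family with $\rho_{1/L_j}$ identifies $\mathbf R$ with $\Hom(\M,\mathcal B_\bullet)$.

A flat form on $\partial\Delta^k$ extends to $\Delta^k$ with comparable norm, by radial projection and a cutoff. So the simplicial vector space $\mathcal B^p_\bullet$ of $p$-forms is contractible. Let $\mathcal Z^p$ be the subspace of closed forms. By Lemma \ref{prim} the sequences $0\to\mathcal Z^p\to\mathcal B^p\to\mathcal Z^{p+1}\to0$ are exact. Hence $\mathcal Z^p$ is a $K(\mathcal O,p)$, and its $p$th homotopy group is detected by integration.

It follows that $\mathbf R$ is a principal fibration over $\prod_i\mathcal Z^{\deg x_i}$ with fiber $\prod_j\mathcal Z^{\deg y_j}$. Each $a\in\Hom(V^k,\mathcal O)$ gives a $k$-sphere in $\mathbf R$: send $v\in V^k$ to $a(v)$ times the unit volume form of $\Delta^k$, and send all other generators to $0$. These spheres show that every homotopy class of the base lifts. By the long exact sequence they represent each element of $\pi_k(\mathbf R)$ exactly once. The same argument, with $J$ a point, gives the usual identification $\pi_k(\mathcal R)=\Hom(V^k,\RR)$. Undoing the rescaling gives the lemma.
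\end{proof}

In particular, a family of spheres with moderate Lipschitz constants has homotopy classes of moderate size. The converse is where we use the self-maps of Theorem \ref{known}.

\begin{lem}\label{reps}
Every $a\in\pi_k(Y)$ has an $O((1+|a|)^{1+\epsi})$-Lipschitz representative, for each $\epsi>0$. If $Y$ is scalable, this holds with $\epsi=0$.
\end{lem}
\begin{proof}
Let $\ell(a)$ be the infimum of the Lipschitz constants of representatives $([0,1]^k,\partial)\to(Y,*)$. Placing representatives in disjoint subcubes shows that $\ell$ is subadditive. Only finitely many classes have size below a given bound. So it suffices to show that if $N=|a|$ is large, then $a=a'+a''$ with $\ell(a')=O(N^{1+\epsi})$ and $|a''|\leq N/2$.

By Lemma \ref{model}(c), $r_q$ and $\rho_q$ have the same effect on cohomology. An automorphism of $\M$ which is trivial on cohomology is unipotent \cite[\S6]{Sullivan}. Thus the endomorphism $A_q=\rho_q^{-1}\circ r_{q*}$ of $\pi_k(Y)\otimes\RR$ has determinant $1$. Fix $e_1,\dots,e_d\in\pi_k(Y)$ forming a real basis. The classes $r_{q*}e_i$ have representatives which are moderate at scale $q$, so by Lemma \ref{piR} they have moderate size. Hence the entries of $A_q$ are tame, and so are those of $A_q^{-1}$.

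Fix a small $\delta>0$. Choose $q$ within a bounded factor of $N^{1-\delta}$ in the coarse regime, and of $\delta N$ in the fine regime. Write $a=\sum_it_i\,r_{q*}e_i$ over $\RR$. The $t_i$ are the coordinates of $A_q^{-1}\rho_q^{-1}a$. They are $O(N^{(k+2)\delta})$ in the coarse regime and $O(1)$ in the fine regime. Put $a'=\sum_i\lfloor t_i\rfloor\,r_{q*}e_i$. Each $\ell(r_{q*}e_i)$ is $O(N)$, so $\ell(a')$ is as required. Moreover $|a-a'|\leq\sum_i|r_{q*}e_i|\leq N/2$ for small $\delta$ and large $N$.
\end{proof}

Factor $\mathcal S\to\mathcal R$ through the mapping path space $\mathcal P=\mathcal S\times_{\mathcal R}\mathcal R^{\Delta^1}$. A map $K\to\mathcal P$ is a Lipschitz map $f:K\to Y$ together with a homotopy starting at $f^*m$. The other end of the homotopy defines a Kan fibration $\mathcal P\to\mathcal R$, and constant homotopies embed $\mathcal S$ in $\mathcal P$ as a deformation retract. Let $\mathbf P\subset\mathcal P^J$ be the preimage of $\mathbf R$.

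\begin{prop}\label{equiv}
The inclusion $\mathbf S\to\mathbf P$ is a weak equivalence.
\end{prop}
\begin{proof}
Since $\mathbf P$ is a pullback along a fibration, there is an exact sequence
\[
\pi_{k+1}(\mathcal R)^J\to\pi_k(\mathbf P)\to\pi_k(Y)^J\oplus\pi_k(\mathbf R)\to\pi_k(\mathcal R)^J.
\]
The last map is onto for every $k$, because each real class lies within a bounded distance of an integral one. So $\mathbf P$ is connected, and $\pi_k(\mathbf P)$ is the group of families in $\pi_k(Y)$ of moderate size.

The complex $\mathbf S$ is connected since $Y$ has finite diameter. The map $\pi_k(\mathbf S)\to\pi_k(\mathbf P)$ is injective by Theorem \ref{known}(a), applied with domain $\partial\Delta^{k+1}$. It is surjective by Lemma \ref{reps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
If there were no such constant, we could find a sequence of instances $(K_i,K_i',f_i,\ph_i,L_i)$ for which no choice of solutions has moderate Lipschitz constants. We show that moderate solutions exist for every sequence.

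Order the vertices of each $K_i$, and give all its simplices the scale $L_i$. The data define maps $u_i:K_i\to\mathcal P$. For each $k$, their restrictions to all the $k$-simplices of all the $K_i$ form a single $k$-simplex of $\mathbf P$, with $J$ the set of these simplices.

Suppose by induction that on $K'_i\cup K_i^{(k-1)}$ the $u_i$ take values in $\mathcal S$ and have moderate Lipschitz constants. The remaining $k$-simplices form one map $(\Delta^k,\partial\Delta^k)\to(\mathbf P,\mathbf S)$. By Proposition \ref{equiv} it is homotopic rel boundary into $\mathbf S$. Extend this homotopy over the higher simplices, one dimension at a time and constantly on $K_i'$, using the Kan property of $\mathbf P$. This completes the inductive step.

After $n+1$ steps, the $u_i$ have been deformed rel $K_i'$ to maps into $\mathcal S$ with moderate Lipschitz constants. Projecting the deformation from $\mathcal P$ to $\mathcal S$ shows that these maps are homotopic rel $K_i'$ to the $f_i$.
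\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
By Lemma \ref{regular} we may assume that $F$ is regular. The change this makes over $B'$ can be undone at the end, by the homotopy extension property applied within the space of maps satisfying the desired bound.

Let $\ph$ be given by Proposition \ref{algebraic}. Take a regular subdivision of $B$ at scale $1/N$, in the sense of \cite[\S2.1]{CMW}, and rescale its simplices to unit size. Triangulate $X\times B$ in the standard way. The rescaling divides the derivative of $F$ along $B$, and every component of $\ph(v)$ which involves $B$, by at least a constant times $N$. The other components are bounded by the slices. So for large $N$ we have $|\ph|\leq CL$ on all of $X\times B$, and $F$ is $CL$-Lipschitz on each simplex over $B'$, where $C=C(X,Y,\dim B)$.

Parts (b) and (c) now follow from Theorem \ref{shadow}, whose constant does not depend on $N$. Since $\deg y_j\geq3$, every generator has $w(v)\leq\frac43\deg v$. Part (a) therefore follows from Manin's principle.
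\end{proof}

\section{Homotopy invariants at large scale}

Fix a regime, a sequence $L_n\to\infty$, and a parameter space $T$, which is either $[0,1]$ or a point.

\begin{defn}
Let $\mathcal O(X)$ be the DGA of sequences of continuous maps $\omega_n:T\to\Of(X)$ such that $\sup_t\nm{\omega_n(t)}_\flat$ is tame. Call an element of $\mathcal O(X)$ \emph{small} if $\sup_t\nm{\omega_n(t)}_\infty$ is negligible; its differential need not be small. Put
\[
\mathcal N(X)=\{\alpha+d\beta:\alpha,\beta\text{ small}\},\qquad\Oa(X)=\mathcal O(X)/\mathcal N(X),\qquad\KK=\Oa(\mathrm{pt}).
\]
\end{defn}

The identity $\omega\wedge d\beta=\pm d(\omega\wedge\beta)\mp d\omega\wedge\beta$ shows that $\mathcal N(X)$ is a differential ideal. Thus $\Oa(X)$ is a DGA over the commutative ring $\KK$. It is functorial under Lipschitz maps of $X$, and under restriction from $[0,1]$ to a point.

\begin{lem}\label{limit}
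Let $f_n:X\times T\to Y$ be regular maps whose slices have moderate Lipschitz constants, uniformly in $t$. Then
\[
f^\infty[\omega]=\bigl(L_n^{-\deg\omega}f_{n,t}^*\omega\bigr)
\]
defines a homomorphism of DGAs $f^\infty:(H^*(Y;\RR),0)\to\Oa(X)$.
\end{lem}
\begin{proof}
The formula is an algebra homomorphism from the closed forms on $Y$ to the closed elements of $\mathcal O(X)$. It sends $d\eta$ to the differential of $L_n^{-\deg\eta-1}f_{n,t}^*\eta$, which lies in $\mathcal O(X)$ and is small.
\end{proof}

So at large scale, maps to $Y$ pull back cohomology classes as though $Y$ were formal. No cohomology of $X$ is lost in passing to the quotient.

\begin{lem}\label{deRham}
The natural map $H^*(X;\QQ)\otimes\KK\to H^*(\Oa(X))$ is an isomorphism. The class of a closed element of $\mathcal O(X)$ is given by its de Rham classes.
\end{lem}
\begin{proof}
Choose closed PL forms $h_i$ giving a basis of cohomology. A closed flat form $\omega$ is cohomologous to $\sum c_i(\omega)h_i$, where the functionals $c_i$ are bounded in the sup norm. If $\omega\in\mathcal O(X)$ is closed, then by Lemma \ref{prim}, $\omega-\sum c_i(\omega)h_i$ has a primitive in $\mathcal O(X)$. This proves the second statement.

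Suppose $\omega$ represents a cocycle of $\Oa(X)$, so that $d\omega=\alpha+d\beta$ with $\alpha$ and $\beta$ small. Then $\alpha$ is exact and $I\alpha$ is small. Hence $\omega-\beta-I\alpha$ is a closed representative of the same cocycle, which proves surjectivity.

Suppose $\sum c_ih_i$ is exact in $\Oa(X)$. Then it differs from a small closed form $\alpha$ by an exact form. So the $c_i=c_i(\alpha)$ are negligible, which proves injectivity.
\end{proof}

\begin{lem}\label{periods}
Let $Z$ be a finite simply connected formal complex, and let $R=H^*(Z;\QQ)$. For simply connected $X$, each homomorphism $\psi:(R,0)\to\Oa(X)$ induces a $\KK$-linear map
\[
\psi_\#:\pi_*(X)\otimes\KK\to\pi_*(Z)\otimes\KK
\]
with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item It preserves Whitehead products.
\item It commutes with restriction of $T$ to a point, and $(u^*\psi)_\#=\psi_\#\circ u_*$ for PL maps $u:X'\to X$.
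\item If $X=Z$ and $\psi$ induces $x\mapsto x\otimes1$ on cohomology, then $\psi_\#$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda V_X$ and $\Lambda V_Z$ be minimal models, and fix a quasi-isomorphism $\Lambda V_Z\to R$ inducing the identity on cohomology. By Lemma \ref{deRham}, $\Lambda V_X\otimes\KK\to\Oa(X)$ is a quasi-isomorphism. So the composite $\Lambda V_Z\to R\to\Oa(X)$ lifts up to homotopy to a homomorphism
\[
\tilde\psi:\Lambda V_Z\to\Lambda V_X\otimes\KK,
\]
which is unique up to homotopy \cite[Proposition 12.9]{FHT}. We define $\psi_\#$ to be the dual of its linear part $V_Z\to V_X\otimes\KK$.

This is independent of the lift. Indeed, modulo decomposables of $\Lambda V_X$, a homotopy sends each generator to a cocycle of $V_X\otimes\KK\otimes\Lambda(s,ds)$, and such a cocycle has the same value at $s=0$ and $s=1$. Property (b) follows from this uniqueness. The linear part of a homomorphism commutes with the quadratic parts of the differentials. These are dual to the Whitehead products \cite[Proposition 13.16]{FHT}, which gives (a).

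For (c), reduce $\tilde\psi$ modulo any maximal ideal of $\KK$. We get an endomorphism of a minimal Sullivan algebra over a field of characteristic zero. It is the identity on cohomology, and hence an isomorphism. So in each degree the determinant of $\psi_\#$ lies in no maximal ideal.
\end{proof}

\section{Proof of the main theorem}

We now build the domain. The next proposition holds in both regimes and for every sequence of scales.

\begin{prop}\label{domain}
Let $Y$ be simply connected, with $\pi_j(Y)$ finite for all large $j$. Let $Z$ be a finite simply connected formal complex with $\pi_*(Z)\otimes\QQ$ infinite-dimensional, and let $R=H^*(Z;\QQ)$. Then there are a finite simply connected complex $X\supset Z$ and PL retractions $u_0,u_1:X\to Z$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $h\circ u_0\simeq h\circ u_1$ for every map $h:Z\to Y$.
\item With $T=[0,1]$, there is no homomorphism $\psi:R\to\Oa(X)$ whose restriction to $Z$ induces $x\mapsto x\otimes1$ on cohomology, and whose values at $t=0$ and $t=1$ factor through $u_0^*$ and $u_1^*$ respectively.
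\end{enumerate}
\end{prop}
\begin{proof}
Choose $N\geq2$ so that $\pi_j(Y)$ is finite for $j\geq N$. The ideal $\pi_{\geq N}(Z)\otimes\QQ$ is infinite-dimensional, so by \ref{rad} it is not abelian. Hence there are $k,l\geq N$ and a functional $\lambda$ on $\pi_{k+l-1}(Z)\otimes\QQ$ for which the pairing
\[
\langle a,b\rangle=\lambda([a,b]),\qquad a\in\pi_k(Z)\otimes\QQ,\quad b\in\pi_l(Z)\otimes\QQ,
\]
has rank $r>0$. Choose $a_1,\dots,a_r$ and $b_1,\dots,b_r$ with $\langle a_i,b_j\rangle=\delta_{ij}$. Since $r$ is the rank,
\begin{equation}\label{expand}
\langle a,b\rangle=\sum_{\nu=1}^r\langle a,b_\nu\rangle\langle a_\nu,b\rangle\qquad\text{for all $a$ and $b$.}
\end{equation}
Let $e>0$ be an integer which annihilates $\pi_k(Y)$, $\pi_l(Y)$ and $\pi_{k+l}(Y)$. After multiplying the $a_i$ and $b_j$ by a common integer and rescaling $\lambda$, we may assume that $a_i\in e\pi_k(Z)$ and $b_j\in e\pi_l(Z)$.

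Let $X_1$ be the wedge of $Z$ with $k$-spheres $s_1,\dots,s_r$ and $l$-spheres $s'_1,\dots,s'_r$. Form $X_2$ by attaching $(k+l)$-cells along the classes
\begin{equation}\label{relations}
[s_i,\,b_j-s'_j]\quad\text{and}\quad[a_i-s_i,\,s'_j],\qquad1\leq i,j\leq r.
\end{equation}
Form $X$ by attaching cells to $X_1$ along $e$ times these classes instead. Coning off a map of degree $e$ on each attaching sphere gives a map $X\to X_2$ extending the identity of $X_1$.

Consider two retractions $X_1\to Z$. The first collapses the new spheres, and the second sends $s_i\mapsto a_i$ and $s_j'\mapsto b_j$. Both kill the classes \eqref{relations}, so both extend over $X_2$. Let $u_0$ and $u_1$ be the composites of these extensions with $X\to X_2$. Up to homotopy rel $Z$, we can take $X$ to be simplicial and the $u_i$ to be PL.

Any $h:Z\to Y$ kills the $a_i$ and $b_j$. So its composites with the two retractions are homotopic on $X_1$. The obstruction to extending a homotopy over a top cell of $X_2$ lies in $\pi_{k+l}(Y)$. For the corresponding cell of $X$ it is multiplied by $e$, and so vanishes. This proves (a).

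Suppose $\psi$ is as in (b). By Lemma \ref{periods}, the map
\[
\Theta=\bigl((\psi|_Z)_\#\bigr)^{-1}\circ\psi_\#:\pi_*(X)\otimes\KK\to\pi_*(Z)\otimes\KK
\]
is a retraction which preserves Whitehead products. It restricts to $u_{0*}$ at $t=0$ and to $u_{1*}$ at $t=1$. Define an $r\times r$ matrix over $\KK$ by $E_{ij}=\langle\Theta s_i,\Theta s'_j\rangle$. The classes \eqref{relations} are torsion in $X$, so
\[
\langle\Theta s_i,b_j\rangle=E_{ij}=\langle a_i,\Theta s'_j\rangle.
\]
Applying \eqref{expand} to $\Theta s_i$ and $\Theta s'_j$ now gives $E=E^2$. Moreover $E$ is the zero matrix at $t=0$ and the identity matrix at $t=1$.

Represent $E$ by continuous paths $E_n(t)$ of real matrices. Negligible sequences tend to zero. Thus $E_n^2-E_n\to0$ uniformly in $t$, while $E_n(0)\to0$ and $E_n(1)\to1$. The spectral radius is continuous, so for each large $n$, some $E_n(t)$ has an eigenvalue $z$ with $|z|=\frac12$. Then $E_n(t)^2-E_n(t)$ has an eigenvalue of modulus at least $\frac14$, a contradiction.
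\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Theorem \ref{families}. For (b), let $R$ and $\kappa:Z\to Y$ be as in Lemma \ref{model}, with $\kappa$ Lipschitz. Since $Y$ is not formal, Proposition \ref{domain} applies. Let $L_n$ run through the values of $q$ which Theorem \ref{known}(b) provides for $Z$, and put $h_n=\kappa\circ r_{L_n}$. The maps $h_n\circ u_0$ and $h_n\circ u_1$ are homotopic and $O(L_n(\log2L_n)^c)$-Lipschitz. Let $K_n$ be the infimum of the thicknesses of homotopies between them.

We claim that $\liminf\log K_n/\log L_n>1$. If not, we can pass to a subsequence along which $K_n$ is moderate in the coarse regime. By Lemma \ref{regular}, there are then regular homotopies $f_n$ from $h_n\circ u_0$ to $h_n\circ u_1$ of moderate thickness. Let $\psi$ be the restriction of $f^\infty$ to $R\subset H^*(Y;\RR)$. Its values at the two ends factor through $u_0^*$ and $u_1^*$. Every $f_{n,t}|_Z$ is homotopic to $h_n$, and so pulls back $x\in R$ to $L_n^{\deg x}x$. By Lemma \ref{deRham}, $\psi|_Z$ induces $x\mapsto x\otimes1$. This contradicts Proposition \ref{domain}(b) and proves the claim.

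Hence $K_n\geq L_n^{1+2\delta}$ for some $\delta>0$ and all large $n$. The ratios $L_{n+1}/L_n$ are bounded. So for each large $L$ there is an $n$ with $L_n\geq L^{1-o(1)}$ for which both maps are $L$-Lipschitz, and then $K_n\geq L^{1+\delta}$.
\end{proof}

\section{A lower bound for the flag manifold}

For a formal two-stage target, the space $Z$ of Lemma \ref{model} is rationally $Y$ itself, and the preceding argument gives nothing. In the fine regime, however, $f^\infty$ may be forced to kill some cohomology classes. For the flag manifold it kills the fundamental class, and this is enough.

\begin{proof}[Proof of Theorem \ref{flag}]
The cohomology of $Y=SU(3)/T^2$ is generated by classes $x_1,x_2,x_3$ of degree $2$, modulo the symmetric polynomials of positive degree. Put $\zeta=x_1+\mu x_2+\mu^2x_3$, where $\mu$ is a primitive cube root of unity. Then $\zeta$ and $\bar\zeta$ generate the complex cohomology, and $\zeta\bar\zeta=0$. Since $H^6(Y)\neq0$, it follows that $\zeta^3\neq0$. Wedging with a nondegenerate $2$-form on $\mathbb C^6$ is injective on $2$-forms. Therefore $H^*(Y;\RR)$ does not embed in $\Lambda^*\RR^6$. By \cite[Theorem 2.3]{BGM}, there is then a $\gamma>0$ such that every $K$-Lipschitz map $g:\Delta^6\to Y$, with $K\geq2$, satisfies
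\begin{equation}\label{degree}
\Bigl|\int_{\Delta^6}g^*\vol\Bigr|\leq CK^6(\log K)^{-\gamma}.
\end{equation}

Let $\kappa:Z\to Y$ be the inclusion of the $4$-skeleton in the Schubert decomposition. Its rational cohomology $R$ is that of $Y$ modulo $H^6$. Like every simply connected $4$-complex, $Z$ is formal. Writing $\zeta=a+ib$, we have $R\otimes\RR=\RR[a,b]/(a^2+b^2,\ \text{all cubics})$. The two homomorphisms to $\Lambda^*\RR^4$ given by
\[
(a,b)\mapsto(e_{12},\,e_{34})\qquad\text{and}\qquad(a,b)\mapsto(e_{12}+e_{34},\,e_{12}-e_{34}),
\]
where $e_{ij}=e_i\wedge e_j$, are jointly injective. By \cite[Theorem C]{BGM}, a formal space whose real cohomology embeds in a sum of exterior algebras is scalable. So $Z$ has $O(q)$-Lipschitz self-maps $r_q$. A finite-dimensional complete intersection satisfies Poincar\'e duality, whereas $\dim R^4=2$. By \ref{FH}, $\pi_*(Z)\otimes\QQ$ is infinite-dimensional.

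Take $X$, $u_0$ and $u_1$ from Proposition \ref{domain}, and define $L_n$ and $h_n$ as in the previous proof. The maps $h_n\circ u_0$ and $h_n\circ u_1$ are homotopic and $O(L_n)$-Lipschitz. Suppose they are joined by homotopies $f_n$ of thickness $O(L_n)$, which we may take to be regular. We work in the fine regime and show that $f^\infty$ vanishes on $H^6(Y)$.

Let $\omega=L_n^{-6}f_{n,t}^*\vol$, which is closed and bounded. Subdivide $X$ regularly at scale $\tau=L_n^{-1/2}$. By \eqref{degree}, the integral of $\omega$ over each $6$-simplex is $o(\tau^6)$, uniformly in $t$. Let $\alpha$ be the Whitney form on the subdivision with the same integrals. It is closed, depends continuously on $t$, and has $\nm{\alpha}_\infty=o(1)$.

We build a primitive $\beta$ of $\omega-\alpha$ by skeleta, starting with $\beta=0$ on the $5$-skeleton. Given $\beta$ on the boundary of a $j$-simplex $\sigma$, extend it inward by radial projection and a cutoff. The form $\omega-\alpha-d\beta$ on $\sigma$ is closed and vanishes on $\partial\sigma$. It is exact rel $\partial\sigma$: for $j=6$ its integral is zero, and for $j>6$ we have $H^6(\sigma,\partial\sigma)=0$. Correct $\beta$ using Lemma \ref{prim}, applied to $\sigma$ rescaled to unit size. The resulting $\beta$ depends continuously on $t$ and has $\nm{\beta}_\infty=O(\tau)$. Thus $\omega=\alpha+d\beta$ lies in $\mathcal N(X)$.

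It follows that $f^\infty$ induces a homomorphism $\psi:R\to\Oa(X)$. As before, its ends factor through $u_0^*$ and $u_1^*$, and its restriction to $Z$ induces $x\mapsto x\otimes1$. This contradicts Proposition \ref{domain}(b).
\end{proof}

\end{document}
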